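\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{TEO}{Theorem}[section]
\newtheorem{PROP}[TEO]{Proposition}
\newtheorem{LEM}[TEO]{Lemma}
\newtheorem{COR}[TEO]{Corollary}
\theoremstyle{remark}
\newtheorem{REM}[TEO]{Remark}

\newcommand{\PP}{\mathbb P}
\newcommand{\C}{\mathbb C}
\newcommand{\OO}{\mathcal O}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cP}{\mathcal P}
\newcommand{\cR}{\mathcal R}
\newcommand{\cV}{\mathcal V}
\newcommand{\fS}{\mathfrak S}
\DeclareMathOperator{\rank}{rank}

\begin{document}

\title{Higher Gaussian maps for curves of given gonality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We compute the rank of all the Gaussian maps $\mu_m$ of the canonical bundle for every trigonal curve, for the general tetragonal curve of genus $g\geq 7$, and for the general $k$-gonal curve of genus $g\geq 9k^4$. In the last case $\mu_m$ is surjective exactly when $m\leq k-4$. The formula is uniform in $k$, apart from a correction for $k=6$ which is due to the outer automorphism of $\fS_6$.
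\end{abstract}

\maketitle

\section{Introduction}

A smooth complex projective curve $X$ of genus $g$ carries a sequence of Gaussian maps
$$\mu_m: D_m\rightarrow H^0(X,(m+2)K_X),\qquad m\geq 1,$$
where $D_1=\Lambda^2H^0(K_X)$, $D_2=I_2(K_X)$ and $D_{m+2}=\ker\mu_m$. Surjectivity of $\mu_1$ prevents $X$ from lying on a K3 surface (\cite{wahl}), and the maps of even order compute values of the second fundamental form of the Torelli map (\cite{cpt}, \cite{fr}). For a curve with general moduli the ranks of $\mu_1$ and $\mu_2$ are known (\cite{chm}, \cite{cm1}, \cite{ccm}), and $\mu_m$ is surjective if $g>4(m+2)^2+2$ (\cite{ro}).

Our subject is the problem of finding the ranks of the maps $\mu_m$ on the gonality strata of $M_g$. For $m=1$ it was solved for hyperelliptic and trigonal curves in \cite{cm} and \cite{br1}, for general tetragonal curves in \cite{br2}, and for general curves of higher gonality in \cite{cl}. For $m=2$ the hyperelliptic and trigonal ranks are in \cite{cf}. In higher order, the only stratum on which the ranks have been found is, as far as we know, the hyperelliptic one, where Faro, Frediani and Lacopo treat all even $m$ (\cite{ffl}; see \cite{ffl2} for plane curves and for curves in a product). For the general trigonal curve the best result is the bound $\rank\mu_m\geq 2g-4m-2$ of Lacopo \cite{la}, valid for $m$ even and $4\leq m\leq (g-4)/3$.

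We first settle the trigonal case. For every trigonal curve and every $m$ we give the kernel of $\mu_m$, and its rank in terms of $g$ and of the Maroni invariant $a_1$. The rank is $4g-8m-2$ for $m\leq a_1$ (Theorem \ref{trig}).

Our main result (Theorem \ref{main}) concerns the general $k$-gonal curve, where either $k=4$ and $g\geq7$, or $k\geq 5$ and $g\geq 9k^4$. Put $x_+=\max(x,0)$ and
$$\beta=g+k-1,\qquad
\rho_n=\begin{cases} k(k-3)/2 & n \text{ even},\\ (k-1)(k-2)/2 & n \text{ odd}.\end{cases}$$
We prove that for all $m\geq1$ one has $\rank\mu_m=d_m-d_{m+2}$, where
\begin{equation}\label{formula}
\begin{split}
d_m={}&\binom{(g-(m-1)(k-1))_+}{2}\\
&+\sum_{n=2}^{\min(m,k-2)}\bigl((k-1-n)\beta-(2m-2n+3)\rho_n\bigr)_+ +\eta_m .
\end{split}
\end{equation}
Here $\eta_m=1$ if $k=6$ and $g=10m-20\pm1$, and $\eta_m=0$ in all other cases. It follows that, for $g\geq 9k^4$, the map $\mu_m$ is surjective if and only if $m\leq k-4$, and is non-zero if and only if $(m-1)(k-1)\leq g-2$. The bound $9k^4$ is not meant to be sharp, and for $k\geq5$ we make no claim in smaller genus.

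The proof divides an element of $D_m$ as many times as possible by the skew tensor of the $g^1_k$. This extends the factorization of $\mu_2$ on quadrics of rank four in \cite{cf}, which was iterated for hyperelliptic curves in \cite{ffl}. The obstructions to the successive divisions are sections of vector bundles $\cB_n$ on $\PP^1$, and most of the work goes into their splitting types. Up to a twist $\cB_2$ is the bundle of quadrics of the cover, which Bujokas and Patel \cite{bp} proved to be balanced for general covers with $g\geq(k-1)(k-3)$. To reach all $n$ we describe $\cB_n$ by a representation of $\fS_k$, as is done for syzygy bundles in \cite{cvz}. We then combine a bound from isomonodromic deformations (\cite{bhh}, \cite{ll}) with explicit collisions of branch points.

The plan is the following.

In Section 2 we define the bundles $\cB_n$ and relate them to the spaces $D_m$.

In Section 3 we treat trigonal curves.

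In Section 4 we describe $\cB_n$ for a simply branched cover of degree at least four.

In Section 5 we find its splitting type for a general cover.

In Section 6 we prove formula \eqref{formula} and its consequences.

\section{Gaussian maps and pencils}

Let $\Delta\subset X\times X$ be the diagonal, and let $\sigma$ be the involution which exchanges the two factors of $K_X\boxtimes K_X$. Then $D_m$ is the $(-1)^m$-eigenspace of $\sigma$ in $H^0(K_X\boxtimes K_X(-m\Delta))$, and $\mu_m$ is the restriction to $\Delta$. A symmetric tensor vanishes to even order along $\Delta$, and a skew tensor to odd order. Hence $\ker\mu_m=D_{m+2}$, and it is enough to find $\dim D_m$ for all $m$.

Let $\pi:X\rightarrow\PP^1$ have degree $k$ and put $F=\pi^*\OO(1)$. The trace gives a splitting $\pi_*K_X=\cE\oplus K_{\PP^1}$, where $\cE$ has rank $k-1$ and $\chi(\cE)=g$. For $j\geq0$ we have $H^0(\cE(-j))=H^0(K_X-jF)$. We call \emph{spread} of a bundle $\bigoplus\OO(a_i)$ on $\PP^1$ the number $\max a_i-\min a_i$. The bundle is \emph{balanced} if its spread is at most $1$, that is, if $h^0\cdot h^1=0$ for all its twists.

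On $\PP^1\times\PP^1$, let $\cV_n\subset\cE\boxtimes\cE$ be the subsheaf of those sections which, as sections of $K_X\boxtimes K_X$, vanish to order at least $n$ along $\Delta$. Let $\cG_n\subset\cE\otimes\cE$ be its image under restriction to the diagonal of $\PP^1\times\PP^1$. We define $\cB_n$ to be the $(-1)^n$-eigensheaf of $\sigma$ in $\cG_n$.

If $x_0,x_1$ is a basis of $H^0(\OO(1))$, the diagonal of $\PP^1\times \PP^1$ has the skew equation $s=x_0\otimes x_1-x_1\otimes x_0$. On $X\times X$ the section $s$ vanishes to order exactly one along $\Delta$, its leading term being the Wronskian of the pencil. So for $n\geq1$ we have exact sequences
\begin{equation}\label{seq}
0\rightarrow\cV_{n-1}(-j-1,-j-1)\stackrel{s}{\longrightarrow}\cV_n(-j,-j)\rightarrow\cG_n(-2j)\rightarrow0 .
\end{equation}

\begin{PROP}\label{filt}
Fix $m\geq1$ and put $\cP_n=\cB_n(2n-2m)$ for $2\leq n\leq m$. Then
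$$s^{m-1}\cdot\Lambda^2H^0(K_X-(m-1)F)$$
is a subspace of $D_m$ of codimension at most $\sum_{n=2}^m h^0(\cP_n)$. Equality holds if $\cE$ is balanced and $H^1(\cP_l)=0$ whenever $2\leq l<n\leq m$ and $H^0(\cP_n)\neq0$.
\end{PROP}

\begin{proof}
Let $H^p_n$ be the $(-1)^n$-eigenspace of $H^p(\cV_n(n-m,n-m))$, so that $H^0_m=D_m$. By \eqref{seq}, for $2\leq n\leq m$ we have exact sequences
$$0\rightarrow H^0_{n-1}\stackrel{s}{\rightarrow}H^0_n\rightarrow H^0(\cP_n)\rightarrow H^1_{n-1}\rightarrow H^1_n\rightarrow H^1(\cP_n).$$
The quotient $(\cE\boxtimes\cE)/\cV_1$ is a subsheaf of $\pi_*(2K_X)$, placed on the diagonal, and $\sigma$ acts trivially on it. So $H^p_1$ is the skew part of $H^p(\cE(1-m)\boxtimes\cE(1-m))$. Thus $H^0_1=\Lambda^2H^0(K_X-(m-1)F)$, which gives the first statement.

If $\cE$ is balanced, then $H^1_1=0$ by the K\"unneth formula. Under the second hypothesis, $H^0(\cP_n)\neq0$ then implies $H^1_2=\dots=H^1_{n-1}=0$. Hence all the maps $H^0_n\rightarrow H^0(\cP_n)$ are onto.
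\end{proof}

\section{Trigonal curves}

Let $X$ be a non-hyperelliptic curve of genus $g\geq4$ with a $g^1_3$. Write $\cE=\OO(a_1)\oplus\OO(a_2)$, with $a_1\leq a_2$ and $a_1+a_2=g-2$, and put
$$h_j=h^0(K_X-jF)=(a_1+1-j)_++(a_2+1-j)_+ .$$

\begin{TEO}\label{trig}
For every $m\geq1$ we have $D_m=s^{m-1}\cdot\Lambda^2H^0(K_X-(m-1)F)$, and
$$\rank\mu_m=\binom{h_{m-1}}{2}-\binom{h_{m+1}}{2}.$$
In particular $\rank\mu_m=4g-8m-2$ for $1\leq m\leq a_1$.
\end{TEO}

\begin{proof}
By Proposition \ref{filt} it suffices to show that $H^0(\cB_n)=0$ for $n\geq2$. For $n$ even, $\cB_n$ lies in the kernel of $S^2\cE\rightarrow\pi_*(2K_X)$. This kernel is zero, because a binary quadric with three distinct zeros vanishes.

Let $n\geq3$ be odd, and let $p$ be a ramification point. Choose coordinates $z$ at $p$ and $y$ at $\pi(p)$, and a local frame $f_1(z)dz$, $f_2(z)dz$ of $\cE$. Every holomorphic form is a combination of these two with coefficients depending only on $y$, and $dy/dz$ vanishes at $p$. Since the canonical map is an immersion, it follows that $(f_1f_2'-f_2f_1')(p)\neq0$.

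A local section of $\cB_n$ is the restriction to $y=y'$ of an expression $\sum c_{ij}(y,y')f_i(z)f_j(z')$ which vanishes at least doubly along $z=z'$, and the matrix $c_{ij}(y,y)$ is skew. Differentiating in $z'$ at $(p,p)$ we get
$$c_{12}(0,0)\,(f_1f_2'-f_2f_1')(p)=0 .$$
So the sections of $\cB_n\subset\Lambda^2\cE=\OO(g-2)$ vanish at all the branch points. There are at least $g+2$ of these, hence $H^0(\cB_n)=0$.
\end{proof}

\begin{REM}
For $m=1$ and $m=2$ we recover the ranks $4g-10$ of \cite{br1} and $4g-18$ of \cite{cf}. For a hyperelliptic curve $\cE$ has rank one and all the $\cB_n$ vanish. Then Proposition \ref{filt} gives $\rank\mu_m=2g-2m-1$ for $m\leq g-1$, as found in \cite{ffl} for even $m$.
\end{REM}

\section{Simple covers}

From now on $k\geq4$ and $\pi$ is simply branched. It has $2\beta$ branch points and monodromy group $\fS_k$.

Let $R$ be a vector space. By a \emph{lattice} we mean a module of the form
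$$\Lambda=\bigoplus_j\C\{y\}\,y^{\lambda_j}v_j,$$
where $\{v_j\}$ is a basis of $R$ and the \emph{exponents} $\lambda_j$ are integers. It is the same thing as the filtration $R_\lambda=\{v\in R: y^\lambda v\in\Lambda\}$. For a subspace $Y\subset R$, we write $[Y]$ for the lattice with exponent $-1$ on $Y$ and $0$ on a complement.

Let $R$ be an irreducible $\fS_k$-module. A \emph{local datum} is a lattice $N_{12}$ which is invariant under the centralizer of $(12)$ and has a basis with $(12)v_j=(-1)^{\lambda_j}v_j$. We denote by $N_{ab}$ its translates under $\fS_k$. The module $R$ and the cover $\pi$ give a flat bundle on the complement of the branch points. Near a branch point where the sheets $a,b$ meet with equation $y=z^2$, we extend it by the single-valued frame $z^{\lambda_j}v_j$, with $\{v_j\}$ such a basis for $N_{ab}$. The result is a vector bundle $\cR$ on $\PP^1$ with a logarithmic connection, and the residue formula gives
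\begin{equation}\label{deg}
\deg\cR=-\beta\sum_j\lambda_j .
\end{equation}

Let $V\subset\C^k$ be the space of vectors whose coordinates have sum zero, and $V_A\subset V$ the subspace of those supported on $A\subset\{1,\dots,k\}$. Fix $n\geq2$ and put $\epsilon=(-1)^n$. Let $R^{(n)}\subset V\otimes V$ be the space of matrices $u$ with zero diagonal, zero row sums and $u^t=\epsilon u$. It is the irreducible module of the partition $(k-2,2)$ for $n$ even, and of $(k-2,1,1)$ for $n$ odd. Its dimension is $\rho_n$. If $v,w\in V$ have disjoint supports, we put $v\cdot w=v\otimes w+\epsilon\, w\otimes v\in R^{(n)}$.

Consider the hyperplane $H_{ab}=\{u\in R^{(n)}: u_{ab}=0\}$. The transposition $(ab)$ acts by $\epsilon$ on $R^{(n)}/H_{ab}$, and its $(-1)$-eigenspace in $H_{ab}$ is
$$W_{ab}=\{(e_a-e_b)\cdot w:\ w\in V,\ w_a=w_b=0\},\qquad\dim W_{ab}=k-3 .$$
So we get a local datum $N_{ab}$ by giving the exponents
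$$-1\ \text{ on } W_{ab},\qquad 0\ \text{ on } H_{ab}/W_{ab},\qquad n-2\ \text{ on } R^{(n)}/H_{ab}.$$
Let $\cR_n$ be the corresponding bundle. By \eqref{deg}, $\deg\cR_n=(k-1-n)\beta$.

\begin{PROP}\label{ident}
For $n\geq2$ we have $\cB_n\cong\cR_n\otimes K_{\PP^1}^2=\cR_n(-4)$.
\end{PROP}

\begin{proof}
Dividing by $dy\,dy'$ and evaluating on pairs of sheets, we regard a section of $\cE\boxtimes\cE$ as a function with values in $V\otimes V$. Away from the branch points, it lies in $\cV_n$ when its diagonal entries are divisible by $(y-y')^n$. So there $\cB_n$ consists of all the functions with values in $R^{(n)}$.

Consider a branch point $y=z^2$ where the sheets $1,2$ meet. Put $\alpha=e_1-e_2$, and let $V'\subset V$ be the subspace fixed by $(12)$. Then $\cE$ is generated by $\alpha/z$ and $V'$. A section of $\cE\boxtimes\cE$ is therefore
$$\Phi=\frac{c}{zz'}\,\alpha\otimes\alpha+\frac1z\,\alpha\otimes p+\frac1{z'}\,q\otimes\alpha+w,$$
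where $c,p,q,w$ are holomorphic in $(y,y')$, with values in $\C$, $V'$, $V'$ and $V'\otimes V'$ respectively. Put
$$\varphi(z,z')=zz'\Phi_{11}=c+z'p_1+zq_1+zz'w_{11}.$$
Then $\Phi\in\cV_n$ if and only if $(z-z')^n$ divides $\varphi$ and $(y-y')^n$ divides $w_{aa}$ for all $a\geq3$. The restriction $u(z)=\Phi(z,z)$ satisfies
\begin{equation}\label{phi}
z^2u_{11}=\varphi(z,z),\qquad z^2u_{12}=-\varphi(z,-z).
\end{equation}
If $\Phi\in\cV_n$, then $c(0,0)=0$, so $u=O(1/z)$, and $u_{12}=O(z^{n-2})$ by \eqref{phi}. For a function with values in $R^{(n)}$ such that $u(-z)=(12)u(z)$, these two conditions say exactly that $u$ is a section of $\cR_n$.

Conversely, let $u$ be a section of $\cR_n$. Write it in the above form, with $c,p,q,w$ functions of $y$ alone; then $w_{aa}=0$ for $a\geq3$. The function
$$\tilde\varphi(z,z')=-(z-z')^n\,\frac{z^2u_{12}(z)}{(2z)^n}$$
is holomorphic. Expand it as $\tilde c+z'\tilde p+z\tilde q+zz'\tilde w$, with coefficients holomorphic in $(y,y')$. Since $\tilde\varphi$ also satisfies \eqref{phi}, these four functions restrict on $y=y'$ to $c,p_1,q_1,w_{11}$. Let $v=e_1+e_2-2e_3$ and $v'=e_1+e_2-2e_4$; here we use $k\geq4$. The coefficients
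$$\tilde c,\qquad p+(\tilde p-p_1)v,\qquad q+(\tilde q-q_1)v,\qquad w+(\tilde w-w_{11})\,v\otimes v'$$
define a section of $\cV_n$ which restricts to $u$.
\end{proof}

\section{Splitting types}

The Hurwitz space of simple covers of degree $k$ and genus $g$ is connected, and the bundles $\cR$ vary holomorphically with the cover. Hence a vanishing $H^i(\cR(j))=0$ which holds for one cover holds on a dense open set of covers. This is what \emph{general} means in this section.

Fix an irreducible module $R$ of dimension $\rho$ with a local datum. We shall need slightly more general bundles. Choose finitely many unbranched points $x_\nu$, a numbering of the sheets near each of them, and lattices $\Lambda_\nu$. Replacing the stalk of $\cR$ at $x_\nu$ by $\Lambda_\nu$, in the coordinate $y-x_\nu$, we get a \emph{modified bundle}. Let the branch points and the $x_\nu$ move independently in small discs, whose product we call $T$. The modified bundles form a bundle $\cA$ on $\PP^1\times T$. It has a flat connection with logarithmic poles along the divisor $Z$ of the moving points.

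The next lemma is a genus zero form of \cite[Theorem 1.3.4]{ll}; the method goes back to \cite{bhh}. We include the short proof.

\begin{LEM}\label{gap}
For $t$ in a dense open subset of $T$, the bundle $\cA_t$ has spread at most $\rho-1$.
\end{LEM}

\begin{proof}
We work over the dense open set where the splitting type is constant. If the spread is at least $\rho$, there is a gap among the degrees. That is, for some $a$ there is a subbundle $0\neq\cF\subsetneq\cA$ such that the summands of $\cF_t$ have degree $\geq a$ and those of $(\cA/\cF)_t$ have degree $\leq a-2$. The connection gives a linear map
$$T_{\PP^1\times T}(-\log Z)\rightarrow \mathcal Hom(\cF,\cA/\cF).$$
On $\PP^1\times\{t\}$ the source is an extension of a trivial bundle by $T_{\PP^1}(-Z_t)$. Its coboundary is the Kodaira--Spencer map of the pointed line, which is onto. So the source has no $H^1$, and its summands have degree $\geq-1$. Those of the target have degree $\leq-2$, hence the map is zero. Then $\cF$ is preserved by the connection, which contradicts the irreducibility of $R$.
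\end{proof}

Any two filtrations are split by a common basis. In such a basis for two lattices $\Lambda,\Lambda'$, the exponents of $\Lambda\cap\Lambda'$ and $\Lambda+\Lambda'$ are the maxima and the minima of theirs. We define $\Lambda*\Lambda'$ by adding the exponents. Its filtration is $\sum_iR_i\cap R'_{\lambda-i}$, so it does not depend on the basis. This product is commutative but not associative.

A \emph{word of length $L$} is a product of $L$ lattices $N_{ab}$, with any bracketing. Two lattices are \emph{adjacent} if their intersection has colength one in each of them.

\begin{PROP}\label{switch}
Suppose that there are two adjacent words $\Lambda,\Lambda'$ of the same length $L$. If $g\geq4L\rho^2$, then $\cR$ is balanced for the general cover of genus $g$.
\end{PROP}

\begin{proof}
Being balanced is tested on two twists, which depend only on the degree and the rank. So it is enough to fix $j$ and to find one cover for which $h^0(\cR(j))\cdot h^1(\cR(j))=0$.

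Start from a simple cover of genus $0$. Choose $M=4\rho^2$ points $x_\nu$, each to carry one of the lattices $\Lambda$, $\Lambda'$, $\Lambda\cap\Lambda'$, $\Lambda+\Lambda'$. Choose $g-LM$ further points, all carrying $N_{12}$. After moving the points, we may assume that all the $4^M$ modified bundles have spread at most $\rho-1$. Twist them by $\OO(j)$. Among those which use only $\Lambda$ and $\Lambda'$ at the $x_\nu$, let $\cA$ be one with minimal $h^0$.

We claim that $h^0(\cA)\cdot h^1(\cA)=0$. If not, take non-zero sections $f\in H^0(\cA)$ and $\xi\in H^0(\cA^*(-2))$. The bound on the spread shows that the slope $\theta$ of $\cA$ satisfies $|\theta|<\rho$.

Let $I$ be the set of $\nu$ such that the germ of $f$ at $x_\nu$ lies in $\Lambda\cap\Lambda'$. Using $\Lambda\cap\Lambda'$ at these points, we get a bundle of slope $\theta-|I|/\rho$ with a non-zero section. This slope is therefore greater than $-\rho$, so $|I|<2\rho^2$. Let $J$ be the set of $\nu$ such that $\xi$ is regular on $\Lambda+\Lambda'$ at $x_\nu$. Using $\Lambda+\Lambda'$ at these points, we get a bundle of slope $\theta+|J|/\rho$ with $H^1\neq0$, so $|J|<2\rho^2$.

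Hence there is $\nu\notin I\cup J$. Let $\cA^+$ be obtained from $\cA$ by using $\Lambda+\Lambda'$ at $x_\nu$, and $\cA'$ by exchanging $\Lambda$ and $\Lambda'$ at $x_\nu$. Since $\nu\notin J$, we have $h^1(\cA^+)=h^1(\cA)-1$, and so $H^0(\cA^+)=H^0(\cA)$. Thus $H^0(\cA')\subset H^0(\cA)$. Since $\nu\notin I$, we have $f\notin H^0(\cA')$. This contradicts minimality and proves the claim.

It remains to deform $\cA$ to the bundle $\cR(j)$ of a cover of genus $g$. We use two operations, each supported in a small disc around a modified point $y=0$.

If the point carries a product $\Lambda_1*\Lambda_2$, take a common basis $\{v_i\}$, with exponents $\lambda_i$ and $\lambda_i'$, and use on the disc the frame $y^{\lambda_i}(y-t)^{\lambda_i'}v_i$. For $t\neq0$ we get two points, carrying $\Lambda_1$ and $\Lambda_2$. Repeating this, we arrive at $g$ points, each carrying some $N_{ab}$.

If the point carries $N_{ab}$, replace the sheets $a,b$ over the disc by the curve $z^2=y^2-t$, and use the frame $z^{\lambda_i}v_i$. For $t=0$ and $z=y$ this is the given lattice. For $t\neq0$ the cover has two new simple branch points, its genus has grown by one, and the frame is the one which defines $\cR$ at these two points.

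In both cases the transition matrix near the boundary of the disc is holomorphic in $t$. So the condition $h^0\cdot h^1=0$ is preserved for small $t$.
\end{proof}

To produce adjacent words we use the failure of associativity.

\begin{LEM}\label{three}
Let $Y_1,Y_2,Y_3\subset R$ be subspaces such that $Y_3\cap Y_1+Y_3\cap Y_2$ has codimension one in $Y_3\cap(Y_1+Y_2)$. Then $([Y_1]*[Y_2])*[Y_3]$ and $([Y_1]*[Y_3])*[Y_2]$ are adjacent.
\end{LEM}

\begin{proof}
By the classification of triples of subspaces, $(R;Y_1,Y_2,Y_3)$ is a direct sum of one-dimensional triples and of planes with three distinct lines. The codimension in the statement counts the planes, so there is just one. On the one-dimensional summands the two products agree. On the plane they are $y^{-1}[Y_3]$ and $y^{-1}[Y_2]$, which are adjacent.
\end{proof}

\begin{LEM}\label{words}
Let $k\geq5$, $n\geq2$ and $(k,n)\neq(6,3)$. Then for $R^{(n)}$ there are two adjacent words of the same length $L\leq9$.
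\end{LEM}

\begin{proof}
\emph{The case $n=2$.} Here $N_{ab}=[W_{ab}]$, and $W_{ab}$ is the whole $(-1)$-eigenspace of $(ab)$. As an $\fS_4$-module, $R^{(2)}$ is a sum of trivial modules, standard modules, and exactly one copy of the two-dimensional module $(2,2)$. The $(-1)$-eigenlines of $(12),(13),(14)$ are independent in a standard module and distinct in $(2,2)$. So Lemma \ref{three} applies to $W_{12},W_{13},W_{14}$, and $L=3$.

\smallskip
\emph{Three sheets.} Let now $\ell=n-2\geq1$. Put $N_1=N_{23}$, $N_2=N_{31}$, $N_3=N_{12}$, and
$$W=V_{\{1,2,3\}}\cdot V_{\{4,\dots,k\}},\qquad\dim W=2(k-4).$$
The map $x=(u_{23},u_{31},u_{12}):R^{(n)}\rightarrow\C^3$ kills $W$. It is onto, as one sees from $(e_1-e_4)\cdot(e_2-e_5)$ and its translates. For $(a,b,c)$ a cyclic permutation of $(1,2,3)$, put $w_c=(e_a-e_b)\cdot(e_c-e_4)$. Then $W_{ab}=\C w_c\oplus(W_{ab}\cap W)$, and any two of the three spaces $W_{ab}\cap W$ are complementary in $W$. We have
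$$x(w_1)=(0,-1,\epsilon),\qquad x(w_2)=(\epsilon,0,-1),\qquad x(w_3)=(-1,\epsilon,0).$$
These vectors are independent if $\epsilon=-1$. If $\epsilon=1$ they span a plane, and $w_1+w_2+w_3=0$. In both cases we can choose a subspace $B$ which contains the $w_c$ and is mapped isomorphically onto $\C^3$. Let $R'$ be a complement of $W$ in $\ker x$. The three lattices $N_i$ split along $R^{(n)}=B\oplus W\oplus R'$, and have exponent $0$ on $R'$.

Let $f_1,f_2,f_3$ be the coordinate basis of $B\cong\C^3$, and let $\langle a_1,a_2,a_3\rangle$ be the lattice on $B$ with these exponents. In the basis $w_1,w_2,f_3$ the exponents of $N_1$ are $(-1,\ell,0)$ and those of $N_2$ are $(\ell,-1,0)$. By this and by symmetry, the words $G=N_1*N_2$ and $G'=N_1*N_3$ restrict on $B$ to
$$G|_B=\langle\ell-1,\ell-1,0\rangle,\qquad G'|_B=\langle\ell-1,0,\ell-1\rangle .$$
Both have exponent $-1$ on all of $W$.

\smallskip
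\emph{The case $n\geq4$.} In the basis $f_1,w_1,f_3$ the exponents of $G*N_1$ on $B$ are $(2\ell-1,\ell-2,0)$. Since $\ell-2\geq0$, this lattice is $\langle2\ell-1,\ell-2,0\rangle$. Therefore, on $B$,
\begin{align*}
(G*N_1)*G'&=\langle3\ell-2,\ \ell-2,\ \ell-1\rangle,\\
(G'*N_1)*G&=\langle3\ell-2,\ \ell-1,\ \ell-2\rangle .
\end{align*}
These two words agree on $W\oplus R'$. So they are adjacent, and $L=5$.

\smallskip
\emph{The case $n=3$.} Now $\ell=1$, so $G=[W]$. We have $W\cap W_{34}=0$ and $W\not\subset H_{34}$. Hence
$$G*N_{34}=[U_{12|34}],\qquad\text{where}\quad U_{12|34}=(W\cap H_{34})\oplus W_{34}.$$
Let $\Sigma=\{u\in R^{(3)}: u_{cd}=0 \text{ for } c,d\geq5\}$. Taking the upper left block maps $\Sigma$ onto the space $\bar\Sigma$ of skew $4\times4$ matrices, with kernel of dimension $3(k-5)$. We have
$$U_{12|34}=\{u\in\Sigma:\ u_{12}=u_{34}=u_{13}+u_{14}+u_{23}+u_{24}=0\}.$$
Indeed the inclusion $\subset$ is immediate, and both sides have dimension $3k-12$. Permuting the indices we get subspaces $U_{ab|cd}$, and each $[U_{ab|cd}]$ is a word of length $3$.

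If $k=5$, the spaces $U_{12|34}$ and $U_{12|35}$ have dimension $3$ and contain the plane $W_{12}$. They are distinct, since $u_{35}$ does not vanish on $W_{34}$. So the corresponding words are adjacent.

If $k\geq7$, put $Y_1=U_{13|24}$, $Y_2=U_{14|23}$ and $Y_3=U_{15|26}$. The first two are the preimages in $\Sigma$ of two complementary three-dimensional subspaces of $\bar\Sigma$, and $u_{34}$ vanishes on neither. The image of $Y_3\cap\Sigma$ in $\bar\Sigma$ lies in the hyperplane $u_{34}=0$, and we claim that it fills it. Take a matrix in this hyperplane, with row sums $r_1,\dots,r_4$. Extend it to a skew $k\times k$ matrix by
\begin{gather*}
u_{17}=-u_{27}=t,\qquad u_{25}=-u_{35}=t-r_2,\\
u_{16}=-r_1-t,\qquad u_{36}=t-r_2-r_3,\qquad u_{46}=-r_4,
\end{gather*}
the other new entries above the diagonal being zero. The result lies in $\Sigma$, and it lies in $Y_3$ when $2t=u_{12}-r_1+r_2$. This proves the claim. The codimension in Lemma \ref{three} is thus $5-2-2=1$, and we get adjacent words with $L=9$.
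\end{proof}

The excluded case is a true exception.

\begin{PROP}\label{split}
Let $\pi$ be a general cover, with $k=4$, or with $k\geq5$ and $g\geq9k^4$. Let $n\geq 2$.
\begin{enumerate}
\item If $k=4$, then $\cR_2$ is balanced.
\item If $k\geq5$ and $(k,n)\neq(6,3)$, then $\cR_n$ is balanced.
\item If $k=6$, then $\cR_3\cong(\Lambda^2\cH^*)\otimes\OO(\beta)$, where $\cH$ is balanced of rank $5$ and degree $2\beta$.
\end{enumerate}
In all cases $\cR_n$ has spread at most $2$.
\end{PROP}

\begin{proof}
For $k=4$ we have $\rho_2=2$ and $\rho_n\leq3$, and Lemma \ref{gap} is enough. Statement (2) follows from Proposition \ref{switch} and Lemma \ref{words}, since $36\rho_n^2\leq9k^4$.

Let $k=6$ and let $Q$ be the five-dimensional module $(3,3)=(2,2,2)\otimes\mathrm{sgn}$. The eigenspaces $Q^+,Q^-$ of $(12)$ have dimensions $3$ and $2$. Let $\cH$ be the bundle given by the local datum $[Q^-]$; it has degree $2\beta$ by \eqref{deg}. The restriction of $Q$ to $\fS_4$ is the sum of the standard module and of $(2,2)$. So the case $n=2$ of Lemma \ref{words} applies to $Q$ word for word, and $\cH$ is balanced by Proposition \ref{switch}.

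The outer automorphism of $\fS_6$ exchanges $V$ with $(2,2,2)$, and $\Lambda^2V=R^{(3)}$ with $R^{(3)}\otimes\mathrm{sgn}$. Hence $R^{(3)}\cong\Lambda^2Q\otimes\mathrm{sgn}$. The sign module with exponent $-1$ gives the bundle $\OO(\beta)$, and $Q$ is self-dual. So $(\Lambda^2\cH^*)\otimes\OO(\beta)$ is the bundle attached to $R^{(3)}$ with the exponents
$$-1\ \text{ on }\Lambda^2Q^+,\qquad0\ \text{ on }Q^+\otimes Q^-,\qquad1\ \text{ on }\Lambda^2Q^- .$$
The $(-1)$-eigenspace of $(12)$ in $R^{(3)}$ is $\Lambda^2Q^+\oplus\Lambda^2Q^-$, of dimension $4$. In it, $\Lambda^2Q^+$ and $W_{12}$ are three-dimensional submodules for the centralizer of $(12)$, and $W_{12}$ is irreducible. So they coincide. Finally $H_{12}$ is the sum of $W_{12}$ and of the $(+1)$-eigenspace $Q^+\otimes Q^-$. Thus the local datum is $N_{12}$, which proves (3).
\end{proof}

\section{General $k$-gonal curves}

\begin{TEO}\label{main}
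Let $X$ be a general $k$-gonal curve of genus $g$, where either $k=4$ and $g\geq7$, or $k\geq5$ and $g\geq9k^4$. Then for every $m\geq1$ the dimension of $D_m$ is the number $d_m$ of \eqref{formula}. Hence $\rank\mu_m=d_m-d_{m+2}$.
\end{TEO}

\begin{proof}
Since $\dim D_m$ is constant on a dense Zariski open subset of the Hurwitz space, we may compute it for a cover which is general in the sense of Section 5. The bundle $\cE$ of a general cover is balanced, by a theorem of Ballico \cite{ba}.

By Proposition \ref{ident}, the bundle $\cP_n=\cR_n(2n-2m-4)$ has slope and Euler characteristic
$$\theta_n=\frac{(k-1-n)\beta}{\rho_n}+2n-2m-4,\qquad
\chi(\cP_n)=(k-1-n)\beta-(2m-2n+3)\rho_n .$$
Its spread is at most $2$, so $H^0(\cP_n)\neq0$ implies $\theta_n\geq-2$. In particular $H^0(\cP_n)=0$ for $k-1\leq n\leq m$.

We check the last hypothesis of Proposition \ref{filt}. For $k=4$ it is now empty. Let $k\geq5$ and $2\leq l\leq k-3$, and put $x=k-1-l$. Since $\rho_3=\rho_2+1$ and $x\leq\rho_2$, we have
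$$\theta_l-\theta_{l+1}\geq\beta\Bigl(\frac{x}{\rho_2+1}-\frac{x-1}{\rho_2}\Bigr)-2\geq\frac{\beta}{\rho_2(\rho_2+1)}-2\geq34 .$$
So if $H^0(\cP_n)\neq0$ and $l<n$, then $\theta_l\geq32$ and $H^1(\cP_l)=0$. As $h^0(\cE(1-m))=(g-(m-1)(k-1))_+$, we obtain
\begin{equation}\label{sum}
\dim D_m=\binom{(g-(m-1)(k-1))_+}{2}+\sum_{n=2}^{\min(m,k-2)}h^0(\cP_n).
\end{equation}
By Proposition \ref{split}, each term $h^0(\cP_n)$ equals $\chi(\cP_n)_+$, except possibly for $(k,n)=(6,3)$.

In that case write $2\beta=5a+r$ with $0\leq r\leq4$, so that $\cH=\OO(a+1)^r\oplus\OO(a)^{5-r}$. Putting $d=\beta+2-2m-2a$, we have
$$\cP_3=\OO(d)^{\binom{5-r}{2}}\oplus\OO(d-1)^{r(5-r)}\oplus\OO(d-2)^{\binom r2}.$$
Both $h^0$ and $h^1$ are non-zero exactly when $d=0$ and $r\in\{2,3\}$. The smaller of the two is then $1$, so $h^0=\chi_++1$. These conditions are equivalent to $\beta=10m-10-2r$ with $r\in\{2,3\}$, that is, to $g=10m-20\pm1$. This gives the term $\eta_m$.
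\end{proof}

\begin{COR}\label{cor}
Let $X$ be a general $k$-gonal curve of genus $g\geq9k^4$, with $k\geq4$, and let $m\geq1$.
\begin{enumerate}
\item The map $\mu_m$ is surjective if and only if $m\leq k-4$. The corank of $\mu_{k-3}$ is $3\rho_{k-1}$.
\item For $k-2\leq m\leq g/k^2-2$,
$$\rank\mu_m=(k-1)\bigl(2g-2m(k-1)-1\bigr)+4\sum_{n=2}^{k-2}\rho_n .$$
\item The map $\mu_m$ is non-zero if and only if $(m-1)(k-1)\leq g-2$.
\end{enumerate}
\end{COR}

\begin{proof}
For $m\leq g/k^2-2$ no truncation and no correction occur in $d_m$ or $d_{m+2}$, and (2) follows by subtraction. For $m\leq k-4$ the same subtraction gives
\begin{align*}
\rank\mu_m={}&(k-1)\bigl(2g-2m(k-1)-1\bigr)+4\sum_{n=2}^m\rho_n\\
&-(2k-5-2m)\beta+5\rho_{m+1}+3\rho_{m+2}.
\end{align*}
The right hand side is $5g-5$ for $m=1$. It grows by $2g-2$ when $m$ grows by one, because $\rho_n+\rho_{n+1}=k^2-3k+1$. So it equals $(2m+3)(g-1)=h^0((m+2)K_X)$. For $m=k-3$ the rank is the same expression without its last term, which gives the corank $3\rho_{k-1}$. For $m\geq k-2$, formula \eqref{formula} gives
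$$\rank\mu_m\leq2(k-1)g+2k^3+1<(2k-1)(g-1)\leq(2m+3)(g-1).$$
This proves (1).

For (3) we may assume $m\geq k-2$. Every term of \eqref{sum} is then non-increasing in $m$. If $(m-1)(k-1)\leq g-2$, the first term drops when $m$ is replaced by $m+2$, so $\mu_m\neq0$. Otherwise the first term is zero and $m\geq(\beta-1)/(k-1)$. Then $\theta_n\leq\theta_2=2\beta/k-2m<-2$ for $2\leq n\leq k-2$, and $D_m=0$.
\end{proof}

\begin{REM}
For $m=1$, Corollary \ref{cor} agrees with the corank $9$ found in \cite{br2} for $k=4$, and with the surjectivity proved in \cite{cl} for $k\geq5$. The correction $\eta_3$ to the dimension of $D_3=\ker\mu_1$ is non-zero for $k=6$ and $g=9,11$. These are the two genera in which the Wahl map of the general curve fails to have maximal rank (\cite{chm}, \cite{cm1}). They lie outside the range of Theorem \ref{main}, but formula \eqref{formula} does return the known dimensions $1$ and $6$ of the kernel there.
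\end{REM}

\end{document}
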